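\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\begin{document}
\title{The Runs Constant is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal density of runs in binary words is known to lie between $0.9445$ and $0.9482$. We show that it is a computable number, for every alphabet. If $\rho$ is this density, then the maximal number of runs in a word of length $n$ differs from $\rho n$ by at most $44\sqrt n$. The upper bounds produced by the computer searches of \cite{beyond} and \cite{holub} converge to the true value. Over a finite alphabet, only $2^{o(n)}$ words of length $n$ have the maximal number of runs, and they can be listed in time $2^{o(n)}$.
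\end{abstract}
\maketitle

\section{Introduction}
Kolpakov and Kucherov \cite{KK} proved that a word of length $n$ has $O(n)$ runs, and much of the later work has been a quest for the best constant. The Runs Theorem \cite{runstheorem} says that it is at most $1$. For binary words, Fischer, Holub, I and Lewenstein \cite{beyond} lowered it to $22/23$ by a computer search for idle positions, and a refined search of Holub \cite{holub} gave the present record $183/193\approx0.9482$. The best construction has density $0.944575712$, see \cite{series,simpson}.

To our knowledge, it has been open whether these searches, or any algorithm at all, can close the gap. The known proofs that the limit density exists \cite{giraud,holub} do not say how far above the finite values it can lie. Holub \cite{holub} reads the longest word surviving his search as a sign that the method itself has to be improved.

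The obstacle lies in runs with long periods. If there were only $O(n/\ell)$ runs with period above $\ell$, the question would reduce to runs with bounded period, whose maximal density was studied by Giraud \cite{giraud}. This estimate is false. An example of Kolpakov, discussed in \cite{kosolobov}, shows that runs with arbitrarily long periods can have density bounded away from zero. Therefore no window of fixed length sees almost all runs.

In this paper we determine what the window misses. Up to $O(n/\ell)$ exceptions, the long runs number at most one for each period of each long periodic factor. Conversely, this one run per period can always be obtained, at a negligible cost, by rearranging the word. Adding this term to the number of short runs yields a local quantity whose maximal density is the runs constant up to $O(1/\ell)$. We deduce that the constant is computable, with an explicit rate of convergence (Theorem~\ref{thm:main}), that both searches mentioned above converge to it (Theorem~\ref{thm:search}), and that words which approach it have vanishing entropy (Theorem~\ref{thm:entropy}). We do not determine the constant, and we do not improve its numerical bounds.

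Further history can be found in \cite{runstheorem,holub}.

\section{Runs and periodic words}
An integer $p\ge1$ is \emph{a period} of a word $u$ if $u[t]=u[t+p]$ whenever both sides are defined, and the least such integer is \emph{the period} of $u$. We speak about periods of an interval of positions in a word $w$, meaning the periods of the corresponding factor. An interval is \emph{period-maximal} if no larger interval has the same least period. It is a \emph{run} if, moreover, its length is at least twice its period. A word is \emph{primitive} if it is not a power of a shorter word.

Let $r(w)$ be the number of runs in $w$. For $\sigma\in\{2,3,\dots,\infty\}$, let $\rho(n,\sigma)$ be the maximum of $r(w)$ over words of length $n$ on an alphabet of size $\sigma$, and put
\[
\rho_\sigma=\limsup_{n\to\infty}\frac{\rho(n,\sigma)}{n}.
\]
This is in fact a limit, as Theorem~\ref{thm:main} will confirm. We usually fix $\sigma$ and write $\rho$ for $\rho_\sigma$. The Runs Theorem gives $\rho\le1$.

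The Periodicity Lemma \cite{FW} says that a word of length at least $p+q$ with periods $p$ and $q$ has also a period $\gcd(p,q)$. We use the following standard consequences freely.
\begin{itemize}
\item An interval with a period $p$ and length at least $2p$ extends to a run whose period divides $p$. The period is $p$ if the first $p$ letters form a primitive word.
\item Two distinct runs with periods $p$ and $q$ share fewer than $p+q$ positions, and fewer than $p$ positions if $p=q$. In particular, a position lies in at most two runs of a given period.
\end{itemize}

\begin{definition}
Let $x$ be a primitive word and let $x^{\mathbb Z}=\cdots xxx\cdots$. Then $c(x)$ denotes the number of finite runs of $x^{\mathbb Z}$, counted up to shifts by multiples of $|x|$.
\end{definition}

A finite run of $x^{\mathbb Z}$ with period $p$ is shorter than $p+|x|$. Hence $p<|x|$, and the run is shorter than $2|x|$.

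\begin{example}
The finite runs of $(00101)^{\mathbb Z}$ are the occurrences of $00$, $01010$ and $010010$. Thus $c(00101)=3$.
\end{example}

High powers of $x$ show that $c(x)\le\rho|x|$, which is how the lower bounds of \cite{kusano} were obtained. One can always do better by exactly the amount that we shall need: an occasional shift of the phase earns one more run per period.

\begin{lemma}\label{lem:slip}
Let $x$ be a primitive word of length $q\ge2$, and let $\theta=(c(x)+1)/q$. Then $\theta\le\rho$. Moreover, for each $M$ there is a word of length $M$ over the letters of $x$ with at least $\theta M-5\sqrt M-4q$ runs.
\end{lemma}
\begin{proof}
Write $c=c(x)$, let $a$ be the first letter of $x$, and let $k\ge2$. Let $v$ be the prefix of length $M$ of $(x^ka)(x^ka)\cdots$. It consists of $m=\lfloor M/(kq+1)\rfloor$ blocks $x^ka$, followed by a rest containing $k'\le k$ complete copies of $x$.

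A finite run of $x^{\mathbb Z}$ that starts in one of the copies $2,\dots,k-2$ of a block lies strictly inside the block, so it is a run of $v$. Treating the rest in the same way, we get at least $m(k-3)c+(k'-3)c$ runs with period less than $q$.

Let $2\le j<k$. The square $(x^ja)^2$ occurs with its center at each of the boundaries between two blocks. The word $x^ja$ is primitive. Indeed, if it were a proper power of $z$, then $|z|$ would be coprime to $q$ and $|z|+q\le jq+1$, so that $x^ja$ would have period one. Each of the squares therefore extends to a run with period $jq+1$. Different boundaries give different runs. Otherwise a whole block, whose length is at least $(jq+1)+q$, would have the coprime periods $jq+1$ and $q$. This yields at least $(m-1)(k-2)$ further runs.

Since $M\le m(kq+1)+(k'+1)q$, we obtain
\[
\theta M-r(v)\le m(3c+2+\theta)+4c+2k-1 .
\]
Dividing by $M$, and letting first $M$ and then $k$ tend to infinity, we see that $\theta\le\rho$. In particular, $\theta\le1$ and $c\le q-1$. The right-hand side is then at most $3M/k+4q+2k-5$, and it remains to choose $k=\lfloor\sqrt M\rfloor+2$.
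\end{proof}

\section{Stretches}
Fix a positive integer $\ell$. We call a run \emph{short} if its period is at most $\ell$, and \emph{long} otherwise. Note that this refers to the period and not to the length. The number of short runs of $w$ is denoted by $r_\ell(w)$.

\begin{definition}\label{def:score}
A \emph{stretch} is a run $S$ with $|S|>\ell$ and with period $q\le\ell/4$. Its \emph{weight} is $b(S)=(|S|-\ell)/q$ if $q\ge2$, and $b(S)=0$ if $q=1$. The \emph{score} of $w$ is
\[
s_\ell(w)=r_\ell(w)+\sum_S b(S),
\]
where $S$ ranges over the stretches of $w$.
\end{definition}

Two stretches share fewer than $\ell/2$ positions. Hence a word of length $n$ has at most $2n/\ell$ stretches, and each position lies in at most two of them.

\begin{example}
Kolpakov's word is $(01)^k(10)^k$. Let $\ell$ be even with $8\le\ell<2k$. The two halves of the word are stretches of weight $k-\ell/2$. For each $j$ with $\ell/2\le j<k$, the factor $1(01)^j1(01)^j$ in the middle is a long run. The number of these runs is exactly the weight of the first stretch.
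\end{example}

We show that the score is essentially an upper bound on the number of runs, and then that it does not overestimate the maximum.

\subsection{Long runs are paid for by stretches}
The \emph{head} of a run $[i..j]$ with period $p$ is the interval $H=[i..j-p]$. It has length at least $p$, and it is a maximal interval of positions $t$ with $w[t]=w[t+p]$. Thus a run is determined by its period and any one position of its head.

The next proof groups runs with close beginnings and close periods, as in \cite{rytter,CI}, where the families of runs with a common center also appear. Its last step is a variant of the estimate for cubic runs in \cite{kosolobov}. The essential point for us is that the weight appears with coefficient exactly one.

\begin{lemma}\label{lem:long}
Let $|w|=n$. All but at most $48n/\ell$ long runs of $w$ can be assigned to stretches in such a way that a stretch $S$ receives at most $b(S)+1$ runs, and contains their heads. In particular,
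\[
r(w)\le s_\ell(w)+50n/\ell .
\]
\end{lemma}
\begin{proof}
Call a run with period $p$ a \emph{slip} if the period of its head is less than $p/4$.

We first count long runs that are not slips. For $Q=(5/4)^m\ell$ with $m\ge0$, and for an integer $h\ge 0$, consider the \emph{cell} of runs with period in $(Q,5Q/4]$ and with first position in $(hQ/4,(h+1)Q/4]$. There are at most $4n/Q$ nonempty cells for each $Q$, hence at most $20n/\ell$ altogether. We show that a cell contains at most two runs that are not slips.

Suppose that the cell has at least two runs, and let $F$ be the intersection of all their heads. Then $|F|>3Q/4$, and the periods of the runs are pairwise distinct. If $p<p'$ are two of them, then the intervals $F$, $F+p$ and $F+p'$ carry the same word. So $p'-p$ is a period of $F$, and the least period $q$ of $F$ is less than $Q/4$. Let $S$ be the run with period $q$ extending $F$. The intervals $F+p$, where $p$ ranges over the periods in the cell, pairwise share more than $Q/2>q$ positions. They therefore extend to one and the same run $S'$ with period $q$.

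Let now a run in the cell have period $p$ and head $H$, and suppose that it is not a slip. Then $H\not\subseteq S$. Since $F\subseteq H$, the head contains $\min S-1$ or $\max S+1$. The shift by $p$ preserves the letters in $H$, so it maps the break of the period $q$ at that end of $S$ to a break at the same end of $S'$. Thus $p=\min S'-\min S$ or $p=\max S'-\max S$. This leaves two possibilities, and so at most $40n/\ell$ long runs are not slips.

Consider now a long slip $R$ with period $p$, whose head $H$ has period $q$. Let $S\supseteq H$ and $S'\supseteq H+p$ be the corresponding runs with period $q$. We assign $R$ to $S$, and note that
\begin{equation}\label{eq:range}
\max(\ell,4q)<p\le|S|.
\end{equation}
We have $S\ne S'$, since $R=H\cup(H+p)$ does not have a period $q$. The interval $H+p$ starts in $S\cup\{\max S+1\}$, is longer than $4q$, and shares fewer than $q$ positions with $S$. Hence it contains the $q$ positions that follow $S$. This has three consequences.
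\begin{itemize}
\item We have $q\ge2$, since otherwise the letter following $S$ would be the letter of $S$.
\item The run $R$ is determined by $S$ and $p$, since $\max S+1-p\in H$.
\item The run $S'$ is determined by $S$, and so is the residue of $p$ modulo $q$. Indeed, the first $q$ letters of $S$ form a primitive word. Its occurrences in $S$ lie in one residue class modulo $q$, and so do its occurrences in $S'$. One of the former is inside $H$, and the shift by $p$ maps it to one of the latter.
\end{itemize}
By \eqref{eq:range}, the run $S$ receives at most $(|S|-\max(\ell,4q))/q+1$ slips. If $q\le\ell/4$, then $S$ is a stretch and this is $b(S)+1$.

If $q>\ell/4$, then $S$ receives at most $(|S|-3q)/q$ slips, and we count them as exceptions. Consider such runs $S$ with $Q<q\le2Q$. The intervals $[\min S..\max S-3q]$ are pairwise disjoint. Indeed, if two of them met, then the two runs, with periods $q\le q'$, would share more than $3q\ge q+q'$ positions. These runs therefore receive at most $n/Q$ slips together. Summing over $Q=2^m\ell/4$ with $m\ge0$ gives $8n/\ell$.

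The last statement follows since there are at most $2n/\ell$ stretches.
\end{proof}

\subsection{Stretches can be exchanged for runs}
We start with the effect of concatenation.

\begin{claim}\label{cl:cut}
For any words $u$ and $v$,
\[
r(uv)\ge r_\ell(u)+r(v)-\ell\qquad\text{and}\qquad s_\ell(uv)\le s_\ell(u)+s_\ell(v)+3\ell .
\]
\end{claim}
\begin{proof}
Each run of $u$ or of $v$ extends to a run of $uv$ with the same period. Two extensions can coincide only if they come from a suffix of $u$ and a prefix of $v$, which happens at most once for each period. This gives the first inequality.

At most $2\ell$ short runs of $uv$ cross the boundary between $u$ and $v$, and the others are runs of $u$ or of $v$. At most two stretches cross the boundary. Cutting a stretch with period $q\ge2$ into two parts decreases the total weight by at most $\ell/q\le\ell/2$.
\end{proof}

Applying the first inequality to the powers of a word $u$, we get
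\begin{equation}\label{eq:short}
r_\ell(u)\le\rho|u|+\ell .
\end{equation}

Deleting letters from a word may destroy many long runs. The score, however, behaves well.

\begin{claim}\label{cl:delete}
Let $S=[i..j]$ be a stretch of $w$ with period $q\ge2$ and weight at least $3$. Let $w'$ be obtained by deleting the factor $x=w[i..i+q-1]$. Then
\[
s_\ell(w)\le s_\ell(w')+c(x)+1 .
\]
\end{claim}
\begin{proof}
We have $w'[t]=w[t]$ for $t\le j-q$, and $w'[t]=w[t+q]$ for $t\ge i$. The stretch $S$ becomes the stretch $[i..j-q]$, and its weight drops by one. Any other short run $R$ shares fewer than $\ell+q$ positions with $S$, while $|S|\ge\ell+3q$. There are three cases.
\begin{itemize}
\item If $\min R\le i$, then $\max R<j-q$, and $R$ is a run of $w'$.
\item If $\max R\ge j$, then $\min R>i+q$, and $R-q$ is a run of $w'$.
\item Otherwise $R$ is a finite run of $x^{\mathbb Z}$. It is shorter than $2q$, so it is not a stretch. If $\max R<j-q$, then $R$ is a run of $w'$. At most $c(x)$ runs of this kind end in $[j-q..j-1]$.
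\end{itemize}
The runs of $w'$ found in this way are pairwise distinct and differ from $[i..j-q]$. They keep their periods and lengths, hence also their weights.
\end{proof}

\begin{lemma}\label{lem:score}
Let $|w|=n$. Then
\[
s_\ell(w)\le\rho n+6n/\ell+\ell\qquad\text{and}\qquad s_\ell(w)\le\rho(n,\sigma)+6n/\ell+2\ell+5\sqrt n .
\]
\end{lemma}
\begin{proof}
Apply Claim~\ref{cl:delete} as long as possible. We arrive at a word $u$, of length $n-M$, all of whose stretches have weight less than $3$. Let $\theta$ be the maximum of $(c(x)+1)/|x|$ over the deleted words $x$, or zero if there are none. Then
\[
s_\ell(w)\le r_\ell(u)+6n/\ell+\theta M .
\]
The first bound follows from \eqref{eq:short} and from $\theta\le\rho$. Since the deleted words have length at most $\ell/4$, Lemma~\ref{lem:slip} also provides a word $v$ of length $M$ with $r(v)\ge\theta M-5\sqrt n-\ell$. By Claim~\ref{cl:cut},
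\[
\rho(n,\sigma)\ge r(uv)\ge r_\ell(u)+\theta M-5\sqrt n-2\ell,
\]
which gives the second bound.
\end{proof}

\section{Computing the constant}
Let $T_\ell(n)$ be the maximal score of a word of length $n$. Cut an arbitrarily long word $w$ into factors of length $n$ and a shorter rest. By Lemma~\ref{lem:long} and Claim~\ref{cl:cut},
\[
r(w)\le\frac{|w|}{n}\,\bigl(T_\ell(n)+3\ell\bigr)+\frac{50|w|}{\ell}+O(1),
\]
where the last term does not depend on $w$. Together with Lemma~\ref{lem:score}, this yields
\begin{equation}\label{eq:T}
\rho n-50n/\ell-3\ell\ \le\ T_\ell(n)\ \le\ \rho n+6n/\ell+\ell .
\end{equation}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\sigma\in\{2,3,\dots,\infty\}$.
\begin{enumerate}[(a)]
\item For each $n$, we have $|\rho(n,\sigma)-\rho_\sigma n|\le44\sqrt n$.
\item The number $\rho_\sigma$ is computable. It can be found with error at most $\varepsilon$ in time $2^{O(1/\varepsilon)}$ for fixed finite $\sigma$, and in time $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$ for $\sigma=\infty$.
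\item For finite $\sigma$, we have $0\le\rho_\infty-\rho_\sigma\le60/(\sigma-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:long} and~\ref{lem:score}, and the left inequality of \eqref{eq:T}, give
\[
\rho n-56n/\ell-5\ell-5\sqrt n\ \le\ \rho(n,\sigma)\ \le\ \rho n+56n/\ell+\ell .
\]
Choosing $\ell=\lceil3\sqrt n\,\rceil\le4\sqrt n$, we obtain (a).

For $n=\ell^2$, the inequalities \eqref{eq:T} read
\begin{equation}\label{eq:approx}
\rho-53/\ell\ \le\ T_\ell(\ell^2)/\ell^2\ \le\ \rho+7/\ell .
\end{equation}
When a letter is appended to a word, the number of short runs grows by the number of suffixes $uu$, with $u$ primitive and $|u|\le\ell$, whose period $|u|$ does not extend to the left. The total weight grows by $1/q$ if the last $\ell+1$ letters have least period $q$ with $2\le q\le\ell/4$, and it is unchanged otherwise. Thus the increase of the score depends only on the last $2\ell+1$ letters. Dynamic programming over the suffixes of length $2\ell$ now computes $T_\ell(\ell^2)$ in time $\sigma^{2\ell+1}\ell^{O(1)}$. This proves (b) for finite $\sigma$.

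The score depends only on which pairs of positions at distance at most $\ell$ carry equal letters. Any word can be rewritten from left to right with $\ell+1$ letters so that this information is kept. Namely, if the current letter occurs among the previous $\ell$ letters, we reuse its new name, and otherwise we take a name absent from the previous $\ell$ positions. Therefore $T_\ell$ is the same for $\sigma=\infty$ as for $\sigma=\ell+1$. This gives the rest of (b), and (c) follows from \eqref{eq:approx}.
\end{proof}

The new half of (a) is the lower bound on $\rho(n,\sigma)$. For the upper bound, concatenation gives a logarithmic error term, see \cite{holub}.

\section{Convergence of the search for idle positions}
In this section, words are binary and $\rho=\rho_2$. We first recall the notions of \cite{beyond}.

For $a\in\{0,1\}$, let $\prec_a$ be the lexicographic order in which $a$ is the smaller letter. A word is \emph{Lyndon} for $\prec_a$ if it is smaller than all its nonempty proper suffixes. Such a word has no period shorter than its length. A period-maximal interval $I=[i..j]$ of $w$ is \emph{left-open} if $i=1$, \emph{right-open} if $j=|w|$, and \emph{closed} if it is neither. If $I$ has period $p$, let $B_a(I)$ be the set of $k$ with $i<k\le j-p+1$ such that $w[k..k+p-1]$ is Lyndon for $\prec_a$. Put $B(I)=B_0(I)\cup B_1(I)$ if $I$ is right-open, and $B(I)=B_{w[j+1]}(I)$ otherwise. By \cite[Lemmas 1 and 2]{beyond}, the sets $B(I)$ are pairwise disjoint and cover all positions of $w$ but at most two.

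Each run $I=[i..j]$ selects a letter $a$. If $I$ is not right-open, then $a=w[j+1]$. Otherwise $a$ is such that $\min B_a(I)\ge\min B_{1-a}(I)$. The run \emph{charges} the position $\max B_a(I)$. The set $D(w)$ of idle positions counted in \cite{beyond} consists of
\begin{itemize}
\item the sets $B(I)$, where $I$ is closed and is not a run, and
\item the sets $B_a(I)\setminus\{\max B_a(I)\}$, where $I$ is a run and $a$ is its selected letter.
\end{itemize}
We call $k\in B(I)$ \emph{open} if $I$ is right-open, or if $I$ is left-open and is not a run. Apart from at most two exceptions, every position is in $D(w)$, or is charged, or is open.

The search treats open positions as if they could all be charged in some extension of $w$, and there may be linearly many of them. The next lemma shows that this optimism is asymptotically harmless.

\begin{lemma}\label{lem:idle}
For each binary word $w$ of length $n$,
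\[
|D(w)|\ge(1-\rho)n-O\bigl(n/\sqrt{\log n}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\ell\ge4$. Let $U$ be the set of positions that are neither in $D(w)$ nor charged by a short run, so that $n-|D(w)|\le r_\ell(w)+|U|$. Call a stretch \emph{large} if its length is at least $\ell^2$. There are at most $2n/\ell^2$ large stretches. We count the elements of $U$ in three groups.

\smallskip
\emph{Positions in a large stretch $S$.} We show that there are at most $b(S)+O(\ell)$ of them. Let $q$ be the period of $S$. If $q=1$, then only the first position of $S$ can be in $U$. Let $q\ge2$, and let $k\in U\cap B(I)$ be at distance at least $2q$ from both ends of $S$. Let $p$ be the period of $I$ and let $y=w[k..k+p-1]$.

If $p<q$, then $I$ shares fewer than $p+q$ positions with $S$, so it lies strictly inside $S$ and is closed. Then $k$ is in $D(w)$ or is charged by a short run, a contradiction. If $p>q$, then $y$ does not have a period $q$, so it reaches beyond $S$ and starts with $xx$, where $x=w[k..k+q-1]$. A prefix of a Lyndon word is minimal among its factors of the same length. Hence $x$ is minimal among its conjugates, and being primitive, it is Lyndon. If $p=q$, then $x=y$ is Lyndon as well. We conclude that $k\in B_0(S)\cup B_1(S)$. One of these two sets is disjoint from $U$, and the other has at most $|S|/q\le b(S)+\ell/2$ elements.

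\smallskip
\emph{Open positions outside large stretches.} We show that there are $O(n/\ell+2^{\ell^2})$ of them. Ignore the last $\ell^2$ positions of $w$, and put $f(k)=w[k..k+\ell^2-1]$. Divide all open positions $k\in B_a(I)$ into four classes, according to $a$ and to whether $I$ is right-open.

The function $f$ is monotone on each class with respect to $\prec_a$. To see this, let $k<k'$ be in the same class. In the right-open case, $w[k..n]$ is a prefix of a power of a Lyndon word, whence $f(k)\preceq_a f(k')$. In the other case, the interval belonging to $k'$ starts at position $1$ and is shorter than twice its period. Then $w[k..k'-1]$ is a proper suffix of the Lyndon word starting at $k'$. It is therefore greater than the prefix of that word of the same length, whence $f(k')\preceq_a f(k)$.

Consider consecutive elements $k<k'$ of a class. We have $k'-k>\ell/4$ at most $4n/\ell$ times, and $f(k)\ne f(k')$ at most $2^{\ell^2}$ times. In all remaining cases, $[k..k'+\ell^2-1]$ has a period $k'-k\le\ell/4$, so $k$ is in a large stretch.

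\smallskip
\emph{Positions outside large stretches charged by long runs.} We use the assignment of Lemma~\ref{lem:long}. A run charges a position in its head or immediately after it. Hence the runs assigned to a large stretch $S$ charge at most one position outside $S$. This group therefore has at most $\sum b(S)+50n/\ell$ elements, where the sum is over the stretches that are not large.

\smallskip
Adding up the three groups and using Lemma~\ref{lem:score}, we get
\[
n-|D(w)|\le s_\ell(w)+O\bigl(n/\ell+2^{\ell^2}\bigr)\le\rho n+O\bigl(n/\ell+2^{\ell^2}\bigr).
\]
For large $n$, choose $\ell=\bigl\lfloor\sqrt{(\log_2n)/2}\bigr\rfloor$.
\end{proof}

The algorithm of \cite{beyond} computes the least integer $m_d$ such that $|D(w)|\ge d$ for all binary words of length $m_d$. By \cite[Lemma 3]{beyond},
\begin{equation}\label{eq:fhil}
\rho_2\le1-\frac d{m_d-2},
\end{equation}
and $m_{20}=462$ gives the bound $22/23$.

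The algorithm of \cite{holub} works with \emph{lost} positions, which include all positions of $D(w)$. Given a real number $\tau>0$, it enumerates the words in which the $i$th lost position is at least $i\tau+1$ for every $i$. It terminates if there are finitely many such words, and then $\rho_2<1-1/\tau$ by \cite[Theorem 1]{holub}. Termination for $\tau=19.3$ gives the bound $183/193$.

Both methods are asymptotically exact.

\begin{theorem}\label{thm:search}
As $d\to\infty$,
\[
1-\frac d{m_d-2}=\rho_2+O\bigl(1/\sqrt{\log d}\bigr).
\]
Holub's search with parameter $\tau$ terminates if and only if $\rho_2<1-1/\tau$.
\end{theorem}
\begin{proof}
Since $\rho_2<1$, Lemma~\ref{lem:idle} gives $m_d\le d/(1-\rho_2)+O(d/\sqrt{\log d})$. The first statement follows from this and \eqref{eq:fhil}.

A word of length $n$ enumerated by Holub's search has at most $n/\tau$ lost positions, so $|D(w)|\le n/\tau$. If $1/\tau<1-\rho_2$, then Lemma~\ref{lem:idle} bounds $n$. The converse is the theorem of Holub quoted above.
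\end{proof}

\section{Words rich in runs}
In this section, $\sigma$ is finite. The best known constructions are highly self-similar. We show that every word close to the optimum must be repetitive at many scales. A related fact, that some word with $\rho(n,\sigma)$ runs is covered by squares, is used for computer search by Baker, Deza and Franek \cite{BDF}. We need the squares to be long.

\begin{lemma}\label{lem:cover}
Given an integer $P\ge1$ and a rational $\delta\in(0,1)$, one can compute $Q$, $n_0$ and $\varepsilon>0$ with the following property. If $|w|=n\ge n_0$ and $r(w)\ge(\rho-\varepsilon)n$, then all but at most $\delta n$ positions of $w$ lie in an occurrence of a square $uu$ with $P\le|u|\le Q$.
\end{lemma}
\begin{proof}
Put
\[
K=4P,\quad A=\sigma^{2K+1}+2K,\quad L=\lceil4A/\delta\rceil,\quad Q=\ell=\lceil224L/\delta\rceil,\quad\varepsilon=\frac{\delta}{4L}.
\]
Call a position \emph{free} if it lies in no short run of length at least $K$. A position that is not free lies in a square as required: take for $|u|$ the least multiple of the period of the run that is at least $P$. It is therefore enough to count free positions.

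Cut $w$ into blocks of length $L$ and a shorter rest. Suppose that $m$ blocks contain more than $A$ free positions. In each of them, choose free positions $i<j$ such that $w[i-K..i+K]=w[j-K..j+K]$ and both intervals are inside the block. Put $x=w[i..j-1]$. Then $w[i-K..j+K]$ is a factor of $x^{\mathbb Z}$. Since $i$ is free, $x$ is primitive and $|x|\ge2$. Let $w'$ be obtained by deleting these $m$ factors $x$.

A short run containing one of the chosen positions has length less than $K$. Hence a short run that starts in some $[i..j-1]$ lies strictly inside $[i-K..j+K]$. It is a finite run of $x^{\mathbb Z}$, and it is too short to be a stretch. There are at most $c(x)$ such runs for each deleted $x$.

Any other short run starts in a maximal interval of undeleted positions. Together with its two neighboring positions, it exceeds that interval by at most $K$ positions on either side. By the choice of the pairs $i,j$, the interval is surrounded by the same $K$ letters on each side in $w'$ as in $w$. So the run survives in $w'$ with the same period and length, and distinct runs stay distinct.

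Lemma~\ref{lem:slip} gives $c(x)\le\rho|x|-1$, and therefore
\[
s_\ell(w)\le s_\ell(w')+\rho(n-|w'|)-m .
\]
Applying Lemma~\ref{lem:long} to $w$ and Lemma~\ref{lem:score} to $w'$, we obtain $m\le\varepsilon n+56n/\ell+\ell$. The number of free positions is thus at most
\[
mL+An/L+L\le\tfrac34\delta n+(\ell+1)L,
\]
which is at most $\delta n$ for $n\ge n_0=\lceil4(\ell+1)L/\delta\rceil$.
\end{proof}

\begin{theorem}\label{thm:entropy}
Let $\sigma$ be finite. For each $\eta>0$ there is $\varepsilon>0$ such that, for all large $n$, at most $2^{\eta n}$ words of length $n$ have at least $(\rho_\sigma-\varepsilon)n$ runs. The words of length $n$ with $\rho(n,\sigma)$ runs can be listed, and hence $\rho(n,\sigma)$ can be computed, in time $2^{o(n)}$.
\end{theorem}
\begin{proof}
Let $\delta\in(0,1/2)$ be rational, and let $J$ be the least integer with $(3/4)^J\le\delta$. Put $P_1=\lceil1/\delta\rceil$. For $j=1,\dots,J$, let $Q_j\ge P_j$ be given by Lemma~\ref{lem:cover} for $P_j$ and $\delta$, and put $P_{j+1}=\lceil4Q_j/\delta\rceil$. Choose $\varepsilon$ and $n_0$ suitable for all $J$ applications of the lemma, and let $w$ have length $n\ge n_0$ and at least $(\rho-\varepsilon)n$ runs. An occurrence of $uu$ has \emph{level} $j$ if $P_j\le|u|\le Q_j$.

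We mark disjoint intervals of $w$ in steps $j=J,J-1,\dots,1$. Each interval marked in step $j$ will be the second half of a square of level $j$. Before step $j$, there are thus at most $n/P_{j+1}$ marked intervals. Let $V$ be the set of positions that are still unmarked. At most $4Q_jn/P_{j+1}\le\delta n$ of them lie in a square of level $j$ that meets a marked interval. Hence the squares of level $j$ contained in $V$ cover at least $|V|-2\delta n$ positions.

Some pairwise disjoint ones among these squares cover at least half as many positions. Indeed, a minimal subfamily with the same union, ordered from left to right, splits into two disjoint families by taking every other member. We mark the second halves of the selected squares. If $|V|-2\delta n$ is positive, this reduces it by at least a quarter.

After the last step, at most $3\delta n$ positions are unmarked, and there are at most $\delta n$ marked intervals. Each marked interval repeats the equally long interval just before it. Therefore $w$ is determined by the left ends of the marked intervals, their right ends, and the unmarked letters. The number of such descriptions is at most
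\[
2^{2h(\delta)n}\,\sigma^{3\delta n},
\]
where $h$ is the binary entropy function. This is at most $2^{\eta n}$ if $\delta$ is small enough.

By Theorem~\ref{thm:main}(a), the argument applies to all words with $\rho(n,\sigma)$ runs as soon as $n\ge\max(n_0,(44/\varepsilon)^2)$. This threshold is computable from $\delta$. Given $n$, we spend $n$ steps computing the thresholds for $\delta=1/3,1/4,\dots$, and take the smallest $\delta$ whose threshold has been found and is at most $n$. Such a $\delta$ exists for large $n$, and it tends to zero with $n$. We then go through all descriptions and count the runs of each described word.
\end{proof}

\section{Conclusion}
The runs constant can be approximated to any precision, and the search for idle positions is enough for that purpose. The differences $m_d-m_{d-1}$, from which the value of the constant was guessed in \cite{beyond}, do have the average $1/(1-\rho_2)$ in the limit. Our error terms are too large to compete with the existing computations, and it remains open whether $\rho_2=0.944575712\ldots$, and whether $\rho_\infty=\rho_2$. By Theorem~\ref{thm:main}, a negative answer to either question could be confirmed by a finite computation.

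Lemma~\ref{lem:slip} shows that no periodic word attains the optimal density, and it suggests a new place to look for lower bounds. Any primitive binary word $x$ with $|x|\ge2$ and $(c(x)+1)/|x|$ above the density in \cite{simpson} would improve the record, although we know of no such word. The same lemma is one source of the square root in Theorem~\ref{thm:main}. It would be interesting to know whether the true error term is logarithmic.

\end{document}
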